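\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H_X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fR}{\mathfrak R}
\newcommand{\No}{\mathsf N}
\newcommand{\DD}{\mathsf E}
\newcommand{\Fo}{\mathsf F}
\newcommand{\Zg}{\mathsf Z}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[1]
\title[Chern character operators to all orders]{Chern character operators on Hilbert schemes of points to all orders in the canonical and Euler classes}
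\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 05E05, 17B37, 60B20}
\keywords{Hilbert scheme of points, Chern character operator, normal ordering, Jack polynomial, affine Yangian}
\begin{document}
\begin{abstract}
The Chern character operators on the Hilbert schemes of points of a surface $X$ are normally ordered series in the Nakajima operators. Their coefficients are universal polynomials in the canonical class $K_X$ and the Euler class $e_X$. Li and Shi recently computed the terms in $K_X$ and $K_X^2$. We give one closed formula for the terms in all monomials $K_X^ae_X^b$, which are needed in equivariant cohomology, and we give it for an arbitrary product of Chern character operators. Each Nakajima coefficient is a finite sum over closed lattice paths and forests, free of cancellation apart from a Todd factor. As an application, we obtain exact normally ordered expressions for the currents of the affine Yangian on the Fock space.
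\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}
Grojnowski and Nakajima \cite{Gr,Na} identified the cohomology of the Hilbert schemes $X^{[n]}$ of a smooth surface with a Fock space. Lehn \cite{Le} brought the cup product into this picture by writing the boundary operator in Heisenberg modes. Li, Qin, and Wang showed that the Chern character classes generate the cohomology ring \cite{LQW1}. They also expanded the corresponding operators $\fG_k(\gamma)$ in normally ordered monomials \cite{LQW}. On a projective surface the expansion has four kinds of terms, carrying the classes $1$, $e_X$, $K_X$, and $K_X^2$. The first two were found in \cite{LQW}. The other two were found by Li and Shi \cite{LS}, who used them to verify the relations of the affine Yangian, and then in another form by Mozgovoy \cite{Mo1}.

These four terms begin an infinite expansion, which stops on a projective surface only because $K_X^3=K_Xe_X=e_X^2=0$. In equivariant cohomology there is no such vanishing. For the affine plane, explicit expansions are known when $K_X=0$ \cite{LQW2}, and for $k\le2$ by Alhwaimel and Qin \cite{AQ}. The Lax operator of Nazarov and Sklyanin \cite{NS1} produces any given $\fG_k$ after one takes a logarithm and reorders the modes; see also Thibon \cite{Th}. Moll \cite{Moll} organized the reordering by ribbon paths. The number of terms in that procedure grows with $k$, even for a fixed Nakajima monomial.

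In this paper we determine the whole expansion in closed form. Let $t_1,t_2$ be the Chern roots of the cotangent bundle, so that $K_X=t_1+t_2$ and $e_X=t_1t_2$, and write
\[
\sum_{k\ge0}z^k\fG_k(\gamma)=\sum_{|\lambda|=0}\frac{\fa_\lambda\bigl(\tau_*(g_\lambda(z)\gamma)\bigr)}{\lambda!}.
\]
With commuting variables $a_n$, we prove
\begin{equation}\label{eq:intro}
\sum_\lambda g_\lambda(z)\frac{a_\lambda}{\lambda!}
=\frac{t_1}{1-e^{t_1z}}\sum_{w=(h_1,\dots,h_m)}\frac{\Fo(w)}{m}\,
\DD_z[h_1t_1+d_1t_2,\dots,h_mt_1+d_mt_2].
\end{equation}
Here $w$ runs over the closed paths in the integers with minimum $0$. The number $d_j$ counts the earlier visits to $h_j$ together with the upward steps that jump over $h_j$. The symbol $\DD_z$ is the divided difference of $c\mapsto e^{zc}$, and $\Fo(w)\in\mathbb N[t_2,a_{\pm1},a_{\pm2},\dots]$ counts forests on the steps of $w$. For a given $\lambda$, one finite sum gives the coefficient in every $\fG_k$ and at every order $K_X^ae_X^b$.

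Our main result, Theorem~\ref{thm:main}, extends \eqref{eq:intro} to products $\fG_{k_1}(\gamma_1)\cdots\fG_{k_r}(\gamma_r)$, with one path for each factor. It therefore gives the normally ordered form of multiplication by any monomial in the ring generators, with no contractions left to perform. This adds to \cite{LS,Mo1} already for projective surfaces. Their coefficients are the case $r=1$, $t_2=0$, taken to second order in $t_1$.

The recursions of \cite{LS} for these coefficients are not used. We realize ratios of Chern polynomials as averages over random Hessenberg matrices and expand the averages in two ways. The argument borrows the construction of Jack polynomials by Etingof and Kirillov \cite{EK}, and the Householder reduction used for $\beta$-ensembles by Dumitriu and Edelman \cite{DE} and by Killip and Nenciu \cite{KN}. The simplest of our ensembles is the truncated circular ensemble of Killip and Kozhan \cite{KK}. The forests come from the broken circuit expansion of Stanley's chromatic symmetric function \cite{St}. The shape of \eqref{eq:intro} was suggested by the Knop--Sahi formula \cite{KS} and by the shuffle theorem of \cite{BHMPS}, although neither enters the proof.

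Section~\ref{sec:background} fixes the geometric setting and reduces the problem to the affine plane. Section~\ref{sec:formula} states and proves the main theorem, by way of a formula for ratios of Chern polynomials (Theorem~\ref{thm:ratio}). Section~\ref{sec:applications} derives a positivity statement, a short formula for all powers of $K_X$, the equivariant operator $\fG_3$, and the Yangian currents. The two matrix integrals needed in Section~\ref{sec:formula} are evaluated in Appendix~\ref{app}.

\section{Nakajima operators and universal coefficients}\label{sec:background}
\subsection{The Fock space}
We work in either of two settings.
\begin{enumerate}
\item[(a)] $X$ is a smooth projective complex surface, and $H^*$ is rational cohomology.
\item[(b)] $X$ is a smooth quasi-projective complex surface on which a torus acts with finitely many fixed points, and $H^*$ is localized equivariant cohomology.
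\end{enumerate}
Our conventions are those of \cite{LS}. The space $\HH=\bigoplus_nH^*(X^{[n]})$ is generated from the vacuum by the Nakajima operators $\fa_{-n}(\alpha)$, $n>0$. A generalized partition $\lambda$ is a finite multiset of nonzero integers. It has length $\ell(\lambda)$ and sum $|\lambda|$, and $\lambda!$ is the product of the factorials of its multiplicities. The operator $\fa_\lambda(\tau_*\gamma)$ is the product of the modes in $\lambda$, with negative modes on the left, evaluated on the push-forward of $\gamma$ along the small diagonal. For empty $\lambda$ it is $\int_X\gamma$.

Let $\mathcal Z_n\subset X^{[n]}\times X$ be the universal subscheme. The operator $\fG_k(\gamma)$ is cup product with
$\pi_{1*}\bigl((\ch(\mathcal O_{\mathcal Z_n})\,\pi_2^*\td X)_{k+2}\,\pi_2^*\gamma\bigr)$. Put
\[
\fG(z;\gamma)=\sum_{k\ge0}z^k\fG_k(\gamma),\qquad \mathfrak d=\fG_1(1_X),\qquad A^{(k)}=(\ad\mathfrak d)^kA.
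\]
Brackets are supercommutators. We have
\begin{gather}
[\fa_m(\alpha),\fa_n(\beta)]=-m\,\delta_{m,-n}\int_X\alpha\beta,\label{eq:Heis}\\
\mathfrak d=-\sum_{\ell(\lambda)=3,\ |\lambda|=0}\frac{\fa_\lambda(\tau_*1_X)}{\lambda!}
-\sum_{n\ge1}\frac{n-1}2\,\fa_{-n}\fa_n(\tau_*K_X),\label{eq:Lehn}\\
[\fG_k(\alpha),\fa_{-1}(\beta)]=\frac1{k!}\,\fa_{-1}^{(k)}(\alpha\beta).\label{eq:Ga}
\end{gather}
For (a) these are proved in \cite{Na,Le,LQW1}. For the equivariant plane see \cite{Na2,OP}; there \eqref{eq:Ga} holds because $\fa_{-1}$ adds one box to a fixed point. Case (b) follows by localization, which identifies $\HH$ with the tensor product of the Fock spaces of the tangent planes at the fixed points; see \cite[Section~1.4]{Mo2}. Nothing else about $X$ will be used. In particular, our results extend to torus actions with fixed curves once these standard facts are granted for them; we do not verify that here.

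\subsection{Universal coefficients}
Let $\mathbb S=\Q[t_1+t_2,t_1t_2]$ act on $H^*(X)$ by $t_1+t_2\mapsto K_X$ and $t_1t_2\mapsto e_X$. Let $a_n$, $n\ne0$, be commuting variables, and let $a_\lambda$ be the monomial attached to $\lambda$. For a series $f=\sum_\lambda f_\lambda a_\lambda/\lambda!$ with $f_\lambda\in\mathbb S$ and $|\lambda|$ fixed, put
\[
\No(f;\gamma)=\sum_\lambda\frac{\fa_\lambda(\tau_*(f_\lambda\gamma))}{\lambda!}.
\]
When $|\lambda|=0$, the \emph{degree} of $a_\lambda$ is the sum of the positive parts of $\lambda$.

Write $[r]=\{1,\dots,r\}$, and let $\Pi(B)$ be the set of partitions of a finite set $B$. For homogeneous $\gamma_1,\dots,\gamma_r$, let $\gamma_B$ be the ordered product of the $\gamma_i$, $i\in B$. The sign $\pm$ below is the Koszul sign of sorting the $\gamma_i$ into blocks. The following statement is a version of the universality argument of \cite{LQW}, run with the commutator recursion in the proof of \cite[Theorem~4.11]{LS} and without discarding terms of high degree.

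\begin{proposition}\label{prop:universal}
There are series $g(z_1,\dots,z_r)=\sum_{|\lambda|=0}g_\lambda(z_1,\dots,z_r)\,a_\lambda/\lambda!$, for $r\ge1$, with $g_\lambda\in\mathbb S[[z_1,\dots,z_r]]$ independent of $X$, such that
\begin{equation}\label{eq:product}
\fG(z_1;\gamma_1)\cdots\fG(z_r;\gamma_r)
=\sum_{\pi\in\Pi([r])}\pm\;{:}\prod_{B\in\pi}\No\bigl(g(z_B);\gamma_B\bigr){:}\,,
\qquad z_B=(z_i)_{i\in B}.
\end{equation}
\end{proposition}
\begin{proof}
Apply Wick's theorem to a product of operators $\No(f_i;\gamma_i)$. A contraction between two different small diagonals glues them and multiplies their classes. A contraction within one diagonal inserts $e_X$ \cite[Lemma~3.2]{LQW}. Grouping the contractions by connected components gives
\begin{equation}\label{eq:Wick}
\No(f_1;\gamma_1)\cdots\No(f_r;\gamma_r)=\sum_{\pi\in\Pi([r])}\pm\;{:}\prod_{B\in\pi}\No(f_B;\gamma_B){:}\,,
\end{equation}
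where $f_B$ is a series over $\mathbb S$ that depends only on $(f_i)_{i\in B}$. It therefore suffices to treat $r=1$.

By \eqref{eq:Wick}, a bracket $[\No(f_1;\alpha),\No(f_2;\beta)]$ equals $\No(f;\alpha\beta)$ with $f$ independent of $X$. By \eqref{eq:Lehn}, each $\fa_{-1}^{(k)}$ has this universal form, and $[\fa_{-1}^{(1)}(1_X),\fa_{-n}(\beta)]=-n\fa_{-n-1}(\beta)$. Since $\mathfrak d$ commutes with $\fG_k(\gamma)$, the Jacobi identity and \eqref{eq:Ga} give
\[
-n[\fG_k(\gamma),\fa_{-n-1}(\beta)]
=\frac1{k!}[\fa_{-1}^{(k+1)}(\gamma),\fa_{-n}(\beta)]
+\bigl[\fa_{-1}^{(1)}(1_X),[\fG_k(\gamma),\fa_{-n}(\beta)]\bigr].
\]
By induction, $[\fG_k(\gamma),\fa_{-n}(\beta)]=\No(C_{k,n};\gamma\beta)$ with $C_{k,n}$ a universal series over $\mathbb S$. Also, \eqref{eq:Heis} gives
\begin{equation}\label{eq:derivative}
[\No(f;\gamma),\fa_{-n}(\beta)]=-n\,\No(\partial f/\partial a_n;\gamma\beta),\qquad n\ne0.
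\end{equation}

Take the plane with its two-dimensional torus, so that $t_1,t_2$ are independent. There every operator preserving the number of points has a unique normally ordered expansion. Thus $\fG_k(1)=\No(g_k;1)$ for a series $g_k$ over $\Q(t_1,t_2)$ without constant term, and $-n\,\partial g_k/\partial a_n=C_{k,n}$ for all $n>0$. Hence $g_k$ is defined over $\mathbb S$. On any $X$, the operators $\fG_k(\gamma)$ and $\No(g_k;\gamma)$ kill the vacuum and have the same brackets with all creation operators. So they are equal.
\end{proof}

\subsection{The affine plane}\label{sec:plane}
Let $X=\mathbb A^2$, with coordinate functions of weights $t_1,t_2$, and put $\theta=-t_1/t_2$. In the notation of \cite[Section~VI.10]{Mac} for Jack functions, set
\[
P_\mu=P_\mu^{(1/\theta)},\qquad \widetilde P_\mu=P_{\mu'}^{(\theta)},\qquad
\mathsf n_\mu=\langle P_\mu,P_\mu\rangle_{1/\theta}.
\]
We write $(h,d)\in\mu$ if $h\ge0$ and $0\le d<\mu_{h+1}$. Identify $\HH$ with symmetric functions in $x$ by
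\[
\fa_{-n}(e_X)=-t_2p_n,\qquad \fa_n(e_X)=t_1n\,\partial/\partial p_n\qquad(n>0).
\]
The fixed point classes are then multiples of the $\widetilde P_\mu$. The weights of the tautological bundle $\mathcal O^{[n]}$ at the point $\mu$ are $ht_1+dt_2$, $(h,d)\in\mu$ \cite{Na2,OP}. The two Cauchy identities read
\begin{gather}
\prod_{i,j}(1+x_i\zeta_j)=\sum_\mu\widetilde P_\mu(x)P_\mu(\zeta),\label{eq:dualCauchy}\\
\Omega:=\exp\sum_{n\ge1}\frac{p_n(x)p_n(y)}{n\theta}=\sum_\mu\mathsf n_\mu\widetilde P_\mu(x)\widetilde P_\mu(y).\label{eq:Cauchy}
\end{gather}

The \emph{symbol} $\sigma(A)$ of an operator $A$ is obtained by writing $A$ in normal order and replacing $\fa_n(e_X)$ by $a_n$. From now on we identify
\[
a_{-n}=-t_2p_n(x),\qquad a_n=-t_2p_n(y)\qquad(n>0).
\]
Since $\fa_n(e_X)\Omega=-t_2p_n(y)\Omega$ for $n>0$, we have
\begin{equation}\label{eq:symbol}
A\Omega=\sigma(A)\,\Omega.
\end{equation}

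If $\Phi$ is a function on the nonempty subsets of a finite set, its \emph{cumulant} $\Phi^c$ is defined by $\Phi(B)=\sum_{\pi\in\Pi(B)}\prod_{C\in\pi}\Phi^c(C)$. The small diagonal in $X^m$ has class $(t_1t_2)^{m-1}$, so $\sigma(\No(f;1))=f/t_1t_2$. Hence \eqref{eq:product} shows that
\begin{equation}\label{eq:g-cumulant}
g(z_1,\dots,z_r)=t_1t_2\,\Phi^c([r]),\qquad\text{where}\quad
\Phi(B)=\sigma\Bigl(\prod_{i\in B}\fG(z_i;1)\Bigr).
\end{equation}

\section{Explicit formulas for products of Chern character operators}\label{sec:formula}
\subsection{Loops and the main theorem}
A \emph{loop} of length $m\ge2$ is a sequence $w=(h_1,\dots,h_m)$ of nonnegative integers, called heights, with $h_j\ne h_{j+1}$ for $1\le j\le m$, where $h_{m+1}=h_1$. Its steps are the $m$ pairs $(h_j,h_{j+1})$. A step is a \emph{rise} if $h_j<h_{j+1}$ and a \emph{fall} otherwise, and its size is $|h_{j+1}-h_j|$. A \emph{trivial loop} is a single height $(h)$, with no steps.

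Fix $r\ge1$, and give each loop a colour $i\in[r]$. The real numbers
\[
h^{(i)}=h+\frac i{r+1}\qquad(h\in\mathbb N,\ i\in[r])
\]
are called \emph{sites}. A loop of colour $i$ visits the sites $h_j^{(i)}$, and its \emph{span} is their convex hull. To a step of this loop between heights $a<b$ we attach an interval:
\[
\text{the open interval }(a^{(i)},b^{(i)})\text{ for a rise},\qquad
\text{the closed interval }[a^{(i)},b^{(i)}]\text{ for a fall}.
\]

Let $\bw$ be a tuple of coloured loops. For a site $p$, let $m(p)$ be the number of visits to $p$, and let $U(p)$ be the number of rises, of any colour, whose interval contains $p$. Order the steps of $\bw$ by the left endpoints of their intervals, breaking ties by order of appearance. A \emph{forest} on $\bw$ assigns to each step at most one parent. The parent must be an earlier step of the same direction, and the two intervals must meet. The size of a tree is the total size of its steps. Put
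\begin{equation}\label{eq:F}
\Fo(\bw)=\sum_{\text{forests}}t_2^{\#\text{edges}}
\prod_{\text{trees of rises}}a_{-\mathrm{size}}\prod_{\text{trees of falls}}a_{\mathrm{size}}.
\end{equation}
Its degree is the total size of the rises, which we call the degree of $\bw$.

The divided difference of the exponential is
\begin{equation}\label{eq:divided}
\DD_z[c_1,\dots,c_m]=\sum_{j\ge0}\frac{z^{m-1+j}}{(m-1+j)!}\,\mathsf h_j(c_1,\dots,c_m)
=z^{m-1}\!\int e^{z\sum s_jc_j}\,ds.
\end{equation}
Here $\mathsf h_j$ is the complete symmetric polynomial. The integral is over the simplex $s_j\ge0$, $\sum s_j=1$, with total mass $1/(m-1)!$.

Now let $\bw=(w_i)_{i\in B}$, where $B\subseteq[r]$ and $w_i$ has colour $i$. Its weight is $W(\bw)=\Fo(\bw)\prod_{i\in B}I_i$, with $I_i$ defined as follows. If $w_i$ has length $m\ge2$, then
\begin{equation}\label{eq:I}
I_i=\frac1m\,\DD_{z_i}\bigl[\,ht_1+dt_2\ :\ h\ge0,\ \ U(h^{(i)})\le d<U(h^{(i)})+m(h^{(i)})\,\bigr],
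\end{equation}
a divided difference with $m$ arguments. If $w_i=(h)$ is trivial, then
\begin{equation}\label{eq:I-trivial}
I_i=t_2\sum_{0\le d<U(h^{(i)})}e^{z_i(ht_1+dt_2)}.
\end{equation}
Finally, $W^c(\bw)$ is the cumulant of $W$, regarded as a function on the subtuples of $\bw$. Lemma~\ref{lem:connected} writes it without signs.

\begin{theorem}\label{thm:main}
Let $X$ be a surface as in \textup{(a)} or \textup{(b)}. For all $r\ge1$ and homogeneous $\gamma_1,\dots,\gamma_r\in H^*(X)$, the normally ordered form of $\fG(z_1;\gamma_1)\cdots\fG(z_r;\gamma_r)$ is given by \eqref{eq:product} with
\begin{equation}\label{eq:main}
g(z_1,\dots,z_r)=\frac{t_1\,t_2^{\,1-r}}{1-e^{t_1(z_1+\dots+z_r)}}\sum_{\bw}W^c(\bw).
\end{equation}
The sum is over all $\bw=(w_1,\dots,w_r)$ in which $w_i$ is a possibly trivial loop of colour $i$ and the height $0$ occurs. It is finite in each degree. Every $t_2^{1-r}W^c(\bw)$ is a power series in $t_1$, $t_2$, the $z_i$, and the $a_n$, with nonnegative coefficients.
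\end{theorem}

For $r=1$ a trivial loop has weight zero, and we obtain \eqref{eq:intro}. The right side of \eqref{eq:main} is symmetric in $t_1,t_2$ as a consequence of the theorem. We have no bijective explanation of this symmetry.

Subsection~\ref{sec:tools} contains three combinatorial lemmas. Subsection~\ref{sec:ratio} computes the symbols of ratios of Chern polynomials, and Subsection~\ref{sec:completion} differentiates the result.

\subsection{Combinatorial lemmas}\label{sec:tools}
A \emph{proper labelling} of $\bw$ assigns a variable $x_j$ to each rise and a variable $y_j$ to each fall, so that steps with the same label have disjoint intervals.

\begin{lemma}\label{lem:forest}
One has
\[
\Fo(\bw)=(-t_2)^{\#\mathrm{steps}}\sum_{\text{proper labellings}}\ \prod_{\text{steps}}\mathrm{label}^{\,\mathrm{size}}.
\]
In particular, $\Fo(\bw)$ does not depend on how ties are broken.
\end{lemma}
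\begin{proof}
For an arbitrary labelling, let $\nu(J)$ be the number of possible parents of the step $J$ that have the same label as $J$. The product $\prod_J(1-\nu(J))$ is $1$ if the labelling is proper. Otherwise take the first $J$ with $\nu(J)>0$. Its possible parents meet pairwise, at or just to the right of the left endpoint of $J$. By the choice of $J$ they have distinct labels, so $\nu(J)=1$ and the product is $0$.

Expanding the product amounts to choosing a forest, with sign $(-1)^{\#\mathrm{edges}}$, and requiring the label to be constant on each tree. Summing over labels gives one power sum for each tree. Now use $\#\mathrm{steps}=\#\mathrm{edges}+\#\mathrm{trees}$.
\end{proof}

Call $\bw$ \emph{linked} if the union of the spans of its loops is connected. The length of a span is at most the degree of the loop. Hence a linked tuple of degree $n$ in which the height $0$ occurs has all its heights at most $n$. It also has at most $2n$ steps.

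\begin{lemma}\label{lem:connected}
For $\bw=(w_1,\dots,w_r)$ as in Theorem~\ref{thm:main}, the series $W^c(\bw)$ has nonnegative coefficients and is divisible by $t_2^{r-1}$. It vanishes unless $\bw$ is linked.
\end{lemma}
\begin{proof}
Write $U=\sum_{i'}U_{i'}$ according to the colour of the rise. Let $p_1,\dots,p_m$ be the sites visited by $w_i$. For a point $s$ of the simplex and $i'\ne i$, put
\[
f_{ii'}=\exp\Bigl(z_it_2\sum_js_jU_{i'}(p_j)\Bigr)-1.
\]
If $m\ge2$, the other loops affect $I_i$ only by multiplying the integrand in \eqref{eq:divided} by
\[
\prod_{i'\ne i}(1+f_{ii'})=\sum_{S_i\subseteq[r]\setminus\{i\}}\ \prod_{i'\in S_i}f_{ii'}.
\]
If $w_i=(h)$, then $s_1=1$ and
\[
I_i=\frac{t_2\,e^{z_iht_1}}{e^{z_it_2}-1}\sum_{S_i\ne\varnothing}\ \prod_{i'\in S_i}f_{ii'}.
\]
Thus $W(\bw)$ is a sum of terms indexed by a forest and by sets $S_1,\dots,S_r$. Attach to each term the graph on $[r]$ that joins $i$ to $i'$ when $i'\in S_i$ or when an edge of the forest joins $w_i$ to $w_{i'}$. Each term is the product of the corresponding terms for the components of its graph. So $W^c(\bw)$ is the sum of the terms whose graph is connected.

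Every term has nonnegative coefficients. For a trivial loop this holds because $f_{ii'}/(e^{z_it_2}-1)$ is a finite sum of powers of $e^{z_it_2}$. Every term is divisible by $t_2$ to the power $\#\mathrm{edges}+\sum_i|S_i|$, which is at least $r-1$ for a connected graph. Finally, in a nonzero term, joined loops have intersecting spans.
\end{proof}

Index the rows and columns of matrices from $0$. For an upper triangular matrix $A$ with $N+1$ columns, let $Z(A)$ be its upper right $N\times N$ corner, which is a Hessenberg matrix. Put $\chi(A;x)=\det(1-xZ(A))$.

\begin{lemma}\label{lem:det}
Let $A_1,\dots,A_r$ be upper triangular of size $N+1$. Then
\begin{equation}\label{eq:open}
\chi(A_r\cdots A_1;x)=\sum_{\mathcal J}\ \prod_{J=(a^{(i)},b^{(i)})\in\mathcal J}
\Bigl(-x^{b-a}(A_i)_{ab}\prod_{h^{(j)}\in J}(A_j)_{hh}\Bigr),
\end{equation}
where $\mathcal J$ runs over the sets of pairwise disjoint open intervals with $0\le a<b\le N$ and $i\in[r]$. If all $A_i$ are unipotent, then also
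\begin{equation}\label{eq:closed}
\chi(A_r\cdots A_1;x)=\sum_{\mathcal J}\ \prod_{[a^{(i)},b^{(i)}]\in\mathcal J}x^{b-a}(A_i^{-1})_{ab},
\end{equation}
where $\mathcal J$ runs over the sets of pairwise disjoint closed intervals.
\end{lemma}
\begin{proof}
Let $S$ be the shift matrix, with $S_{h+1,h}=1$. Then $\chi(A;x)=\det(1-xAS)$. Form a directed graph on the sites of height at most $N$. For $a\le b$, draw an edge from $a^{(i)}$ to the site immediately below $b^{(i)}$, if there is one. Give it weight $(A_i)_{ab}$ for $i>1$, and weight $x(A_1)_{ab}$ for $i=1$. The adjacency matrix $\mathbf A$ is block cyclic, with blocks $A_r,\dots,A_2,xA_1S$. So the left side of \eqref{eq:open} is $\det(1-\mathbf A)$. This is a sum over collections of disjoint cycles, each cycle contributing minus its weight.

A descending edge goes to the next lower site and carries a diagonal entry. A cycle therefore consists of one edge from $a^{(i)}$ to the site below $b^{(i)}$, with $a<b$, followed by the descent to $a^{(i)}$. It occupies the sites in $[a^{(i)},b^{(i)})$, of which $b-a$ have colour $1$. This gives \eqref{eq:open}.

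Intervals with a common endpoint have the same colour. Merge maximal chains of such intervals and use
$(A_i^{-1})_{ab}=\sum_{a=c_0<\dots<c_l=b}\prod_j(-(A_i)_{c_{j-1}c_j})$. This gives \eqref{eq:closed}.
\end{proof}

\subsection{Ratios of Chern polynomials}\label{sec:ratio}
We return to the affine plane. Let $u_i,v_i$, $i\in[r]$, be indeterminates, and put $k_i=(u_i-v_i)/t_2$. Define an operator $\fR(u,v)$ by
\[
\fR(u,v)\widetilde P_\mu=\prod_{i=1}^r\prod_{(h,d)\in\mu}\frac{u_i-ht_1-dt_2}{v_i-ht_1-dt_2}\cdot\widetilde P_\mu.
\]
It is multiplication by a product of ratios of Chern polynomials of $\mathcal O^{[n]}$.

Let $\bw=(w_1,\dots,w_q)$ be a tuple of nontrivial loops, of lengths $m_j$ and arbitrary colours $i_j$. Put
\begin{equation}\label{eq:V}
V(\bw)=\Fo(\bw)\prod_{j=1}^q\frac{k_{i_j}}{m_j}
\prod_{p=h^{(i)}}\frac{\prod_{0\le d<U(p)}(u_i-ht_1-dt_2)}{\prod_{0\le d<U(p)+m(p)}(v_i-ht_1-dt_2)}.
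\end{equation}
Let $\Zg_{[a,b]}(u,v)=\sum_{q\ge0}\frac1{q!}\sum_{\bw}V(\bw)$, the inner sum being over the $q$-tuples with all heights in $[a,b]$. We write $u-t_1$ for $(u_i-t_1)_i$.

\begin{theorem}\label{thm:ratio}
In all degrees less than $N$,
\begin{equation}\label{eq:ratio}
\log\frac{\sigma(\fR(u,v))}{\sigma(\fR(u-t_1,v-t_1))}=\log\frac{\Zg_{[0,N]}(u,v)}{\Zg_{[1,N]}(u,v)}.
\end{equation}
\end{theorem}

For $r=1$ and $k_1=-1$, the operator $\fR$ is the Sekiguchi--Debiard operator, which was normally ordered in \cite{NS2}. The proof of the theorem rests on two matrix integrals, established in Appendix~\ref{app}. We write $(x)_n=x(x+1)\cdots(x+n-1)$.

\begin{proposition}\label{prop:moments}
Let $k\ge1$ and $L\ge N+k$. Let $\Xi$ be the upper left $(N+1)\times k$ corner of a Haar unitary matrix of size $L$. Almost surely there is a unique factorization $1-\Xi\Xi^*=A^*DA$ with $A$ upper unipotent and $D=\diag(D_0,\dots,D_N)$. One has $0<D_h\le1$ for $h<N$, and $D_N=0$ if $L=N+k$. For $a<b$ put
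\[
M_{ab}=-D_aA_{ab},\qquad M_{ba}=\overline{(A^{-1})_{ab}}.
\]
These numbers and the entries of $A$ are bounded by $(D_0\cdots D_{N-1})^{-1}$. Let $a_j\ne b_j$ for $1\le j\le q$, and let $U_h\ge0$ be integers with $U_h\ge q$ for $h<N$. Then
\begin{equation}\label{eq:moments}
\E\Bigl[\prod_{j=1}^qM_{a_jb_j}\prod_{h=0}^ND_h^{U_h}\Bigr]
=\prod_{h=0}^N\frac{(L-k-h)_{U_h}}{(L-h)_{U_h+m_h}}
\sum_{\substack{\omega\in\mathfrak S_q\\a_{\omega(j)}=b_j\ \forall j}}k^{\#\mathrm{cycles}(\omega)},
\end{equation}
where $m_h=\#\{j:a_j=h\}$.
\end{proposition}

\begin{proposition}\label{prop:orthogonal}
Let $\theta$ be a positive integer, and put $\rho=(\theta-1)(N,N-1,\dots,1)$. Let $R$ be a bounded random upper triangular $N\times(N+1)$ matrix with positive diagonal, such that the law of $R^*R$ is invariant under unitary conjugation. Write $R^\nu=\prod_{h<N}R_{hh}^{\nu_{h+1}}$. For partitions $\mu,\nu$ with at most $N$ parts,
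\[
\E\bigl[P_\mu(Z(R))\,\overline{P_\nu(Z(R))}\,R^{2\rho}\bigr]=\delta_{\mu\nu}\,\mathsf n_\mu\,\E\bigl[R^{2(\mu+\rho)}\bigr],
\]
where $P_\mu$ is evaluated on eigenvalues.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Fix a degree $n$.

\smallskip\noindent\emph{(1) Reduction to integer parameters.}
By the exponential formula, the right side of \eqref{eq:ratio} is $\sum_{q\ge1}\frac1{q!}\sum V^c(\bw)$, summed over the tuples with heights in $[0,N]$ in which $0$ occurs. If $\bw$ is not linked, it splits into two groups of loops whose spans do not meet. Then $V$ factors accordingly on every subtuple, so $V^c(\bw)=0$. Hence the degree $n$ part of the right side is the same for all $N>n$.

On both sides, the coefficient of $a_\lambda$ is a rational function of $(t_1,t_2,u,v)$, homogeneous of degree $-\ell(\lambda)$. We may thus put $t_2=-1$ and $t_1=\theta$, and check the identity on a Zariski dense set. We take
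\begin{equation}\label{eq:special}
u_i=\theta N+l_i,\qquad v_i=u_i+k_i,
\end{equation}
with integers $\theta>2n$, $N>n$, $k_i\ge1$, $l_1,\dots,l_{r-1}\ge1$, and $l_r=0$.

We will prove, for these values and also for $N=n$, that
\begin{equation}\label{eq:finite}
\fR(u,v)\,\Omega=\Zg_{[0,N]}(u,v)\qquad\text{in degrees at most }n.
\end{equation}
The same statement for $N-1$ reads
\[
\fR(u-t_1,v-t_1)\,\Omega=\Zg_{[0,N-1]}(u-t_1,v-t_1)=\Zg_{[1,N]}(u,v).
\]
In the quotient of the two identities $\Omega$ cancels, by \eqref{eq:symbol}, and \eqref{eq:ratio} follows.

\smallskip\noindent\emph{(2) The random matrix.}
Take independent matrices $\Xi_i$ as in Proposition~\ref{prop:moments}, with $k=k_i$ and $L=N+k_i+l_i$. Write
\[
\Sigma_i=1-\Xi_i\Xi_i^*=A_i^*D_iA_i,\qquad T_i=D_i^{1/2}A_i,\qquad T=T_r\cdots T_1.
\]
Let $M^i_{ab}$ be the numbers attached to $\Xi_i$. For $p=h^{(i)}$, put $D(p)=(D_i)_{hh}$.

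Each $\Sigma_i=T_i^*T_i$ is unitarily invariant in law. If $\Sigma$ is invariant and independent of $T_i$, polar decomposition shows that $T_i^*\Sigma T_i$ has the law of $\Sigma_i^{1/2}\Sigma\,\Sigma_i^{1/2}$, which is again invariant. So $T^*T$ is invariant. The last row of $T$ vanishes, because $l_r=0$. Let $R$ consist of the other rows. It satisfies the hypotheses of Proposition~\ref{prop:orthogonal}, and $R_{hh}^2=\prod_iD(h^{(i)})$. For finitely many real variables $x_j,y_j$, we compute
\begin{equation}\label{eq:average}
\frac1{\E[R^{2\rho}]}\ \E\Bigl[R^{2\rho}\prod_j\chi(T;x_j)\prod_j\overline{\chi(T;y_j)}\Bigr]
\end{equation}
in two ways, in degrees at most $n$ in $x$ and in $y$.

\smallskip\noindent\emph{(3) Expansion in Jack polynomials.}
Formula \eqref{eq:moments} with $q=0$ gives
\[
\frac{\E[R^{2(\mu+\rho)}]}{\E[R^{2\rho}]}
=\prod_{i=1}^r\prod_{(h,d)\in\mu}\frac{\theta(N-h)+l_i+d}{\theta(N-h)+l_i+k_i+d}.
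\]
By \eqref{eq:special}, this is the eigenvalue of $\fR(u,v)$ on $\widetilde P_\mu$. Expand both products in \eqref{eq:average} by \eqref{eq:dualCauchy}. Every partition of size at most $n$ has at most $N$ parts. So Proposition~\ref{prop:orthogonal} and \eqref{eq:Cauchy} identify \eqref{eq:average} with $\fR(u,v)\Omega$.

\smallskip\noindent\emph{(4) Expansion in loops.}
Expand each determinant by \eqref{eq:open}. An interval with endpoints $a^{(i)},b^{(i)}$ in $\chi(T;x)$ has weight
\[
-x^{b-a}(A_i)_{ab}\prod_{a^{(i)}\le p<b^{(i)}}D(p)^{1/2}.
\]
Call it an $x$-interval. The $y$-intervals have the conjugate weights. A term contains at most $2n\le\theta-1$ intervals. By the bounds in Proposition~\ref{prop:moments}, all the terms below are therefore bounded after multiplication by $R^{2\rho}$.

Conjugate $\Sigma_i$ by $\diag(1,\dots,1,\zeta,\dots,\zeta)$, with $h+1$ ones and $|\zeta|=1$. This preserves its law and fixes $D_i$. It multiplies the entries $(A_i)_{ab}$ with $a\le h<b$ by a common phase and fixes the others. Call a term \emph{balanced} if, for all $i$ and $h$, it has equally many $x$-intervals and $y$-intervals of colour $i$ with $a\le h<b$. An unbalanced term has mean zero, whatever powers of the $D(p)$ it carries. In a balanced term, the $x$-intervals and the $y$-intervals contribute the same power of each $D(p)$.

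We may therefore replace $D(p)^{1/2}$ by $D(p)$ in the $x$-intervals and by $1$ in the $y$-intervals. By \eqref{eq:closed}, this replaces $\chi(T;x)$ and $\overline{\chi(T;y)}$ by
\[
\sum_{\mathcal J\text{ open}}\ \prod_{J\in\mathcal J}\Bigl(x^{b-a}M^i_{ab}\prod_{p\in J}D(p)\Bigr)
\qquad\text{and}\qquad
\sum_{\mathcal J\text{ closed}}\ \prod_{J\in\mathcal J}y^{b-a}M^i_{ba}.
\]
Read $M^i_{ab}$ as a step of colour $i$ from $a$ to $b$. The product over all $x_j$ and $y_j$ is then a sum over properly labelled sets of steps, each carrying the factor $\prod_pD(p)^{U(p)}$.

Apply \eqref{eq:moments} to each colour, with $U_h=U(h^{(i)})+(\theta-1)(N-h)$, and divide by $\E[R^{2\rho}]$. The site $p=h^{(i)}$ contributes
\[
\frac{(\theta(N-h)+l_i)_{U(p)}}{(\theta(N-h)+l_i+k_i)_{U(p)+m(p)}},
\]
which is its factor in \eqref{eq:V}. The permutations $\omega$ arrange the steps into closed cycles, with a factor $k_i$ for each cycle of colour $i$. Properly labelled steps are pairwise distinct. So a set of $q$ cycles of lengths $m_j$ arises from exactly $q!\prod_jm_j$ properly labelled tuples of loops. By Lemma~\ref{lem:forest} with $t_2=-1$, the average \eqref{eq:average} equals $\Zg_{[0,N]}(u,v)$. This proves \eqref{eq:finite}.
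\end{proof}

\subsection{Proof of the main theorem}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $u_i=v_i+k_it_2$ in Theorem~\ref{thm:ratio}, and work modulo $k_1^2,\dots,k_r^2$. Let a hat denote the substitution $z_i^k/k!\mapsto v_i^{-k-1}$. It sends $\DD_{z_i}[c_1,\dots,c_m]$ to $\prod_j(v_i-c_j)^{-1}$. It turns multiplication by $e^{t_1z_i}$ into the shift $v_i\mapsto v_i-t_1$.

The eigenvalue of $\widehat\fG(v_i;1)$ on $\widetilde P_\mu$ is $\sum_{(h,d)\in\mu}(v_i-ht_1-dt_2)^{-1}$. Thus $\fR(u,v)=\prod_i(1+k_it_2\widehat\fG(v_i;1))$. With $\Phi$ as in \eqref{eq:g-cumulant} and $k_B=\prod_{i\in B}k_i$, we get
\[
\sigma(\fR(u,v))=1+\sum_{B\ne\varnothing}k_B\,t_2^{|B|}\,\widehat\Phi(B).
\]

In \eqref{eq:V} there is now at most one loop of each colour. If the colour $i$ occurs, a factor $k_i$ is present, and we may set $u_i=v_i$ at the sites of that colour. They then give $k_i$ times the transform of \eqref{eq:I}, counting the factor $k_i/m$ of the loop. If the colour $i$ does not occur, its sites give
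\[
1+k_it_2\sum_h\ \sum_{0\le d<U(h^{(i)})}\frac1{v_i-ht_1-dt_2}.
\]
The coefficient of $k_i$ is the transform of \eqref{eq:I-trivial}, summed over the trivial loops. Hence
\[
\Zg_{[a,b]}(u,v)=1+\sum_{B\ne\varnothing}k_B\sum_{\bw=(w_i)_{i\in B}}\widehat W(\bw),
\]
where all heights lie in $[a,b]$.

The coefficient of $k_{[r]}$ in the logarithm of such an expression is the cumulant of its coefficients. Take this coefficient in \eqref{eq:ratio}, let $N$ grow, and remove the hats:
\[
t_2^{\,r}\bigl(1-e^{t_1(z_1+\dots+z_r)}\bigr)\Phi^c([r])=\sum_{\bw\text{ containing the height }0}W^c(\bw).
\]
With \eqref{eq:g-cumulant}, this is \eqref{eq:main}. The remaining assertions follow from Proposition~\ref{prop:universal} and Lemma~\ref{lem:connected}.
\end{proof}

\section{Applications and affine Yangian currents}\label{sec:applications}
In this section $r=1$, and $g(z)=\sum_kg_kz^k$. By \eqref{eq:intro}, the coefficient of $z^k$ in $g_\lambda(z)$ is homogeneous of degree $k+2-\ell(\lambda)$ in $t_1,t_2$.

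\subsection{Positivity}
The Todd factor disappears from the denominator when one passes to the universal ideal sheaf.
\begin{corollary}
For $k\ge1$, cup product with $\pi_{1*}(\ch_k(\mathcal I_{\mathcal Z_n})\,\pi_2^*\gamma)$ equals $\No(f_k;\gamma)$, where
\[
\sum_{k\ge1}f_kz^k=\frac{e^{t_2z}-1}{t_2}\sum_{\min w=0}W(w).
\]
Every Nakajima coefficient of this operator is a polynomial with nonnegative coefficients in the Chern roots of the cotangent bundle of $X$.
\end{corollary}
\begin{proof}
We have $\ch(\mathcal I_{\mathcal Z_n})=1-\ch(\mathcal O_{\mathcal Z_n})$ and $(\td X)^{-1}=\prod_i(e^{t_i}-1)/t_i$. So $\sum f_kz^k=-g(z)\prod_i(e^{t_iz}-1)/t_i$. Apply \eqref{eq:main}.
\end{proof}

\subsection{All powers of the canonical class}
Let $\lambda=(-p_1,\dots,-p_m)$ with $\sum p_i=0$. For $\xi\in(\mathbb R/\mathbb Z)^m$, put
\[
S(x)=\sum_{i=1}^mp_i\bigl(\tfrac12-\{x-\xi_i\}\bigr),\qquad \mathsf A(\xi)=-\min_xS(x),
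\]
where $\{\cdot\}$ is the fractional part. Then $S$ is a step function on the circle, of mean zero, with a jump $p_i$ at $\xi_i$. The number $\mathsf A$ is the area under $S-\min S$.

\begin{corollary}\label{cor:K}
For every $j\ge0$, the coefficient of $\fa_\lambda(\tau_*(K_X^j\gamma))/\lambda!$ in the universal expansion of $\fG_{m+j-2}(\gamma)$ is
\[
-\frac1{j!}\int_{(\mathbb R/\mathbb Z)^m}B_j(\mathsf A(\xi))\,d\xi,
\]
where $B_j$ is the Bernoulli polynomial.
\end{corollary}
\begin{proof}
Put $t_2=0$ and $t_1=K_X$ in \eqref{eq:intro}. Only the forest without edges survives. A loop with minimum $0$ is determined by its sequence of increments, and the factor $\lambda!$ turns the sum over these sequences into a sum over the $m!$ orderings of the $p_i$. For uniform $\xi$, the cyclic order of the $\xi_i$ is uniform, and the gaps are independent of it and uniform on the simplex. So \eqref{eq:divided} gives
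\[
g_\lambda(z)\big|_{e_X=0}=-z^{m-2}\int\frac{K_Xz\,e^{K_Xz\mathsf A(\xi)}}{e^{K_Xz}-1}\,d\xi.\qedhere
\]
\end{proof}

The case $j=0$ gives the leading term predicted in \cite[Conjecture~1.3]{AQ}. The cases $j=1,2$ recover the formulas of Li and Shi, as follows. The variable $\mathsf u=S(0)+\mathsf A$ is minus the least partial sum of a random ordering of the $p_i$. By Spitzer's combinatorial lemma \cite{Sp}, it has the law of $\sum_C\max(\sum_{i\in C}p_i,0)$, where $C$ runs over the cycles of a uniform permutation. Rotating all $\xi_i$ fixes $\mathsf A$ and averages $S(0)$ to zero, and $\E[S(0)^2]=\frac1{12}\sum p_i^2$. Thus $\E\mathsf A=\E\mathsf u$ and $\E\mathsf A^2=\E\mathsf u^2-\frac1{12}\sum p_i^2$. The coefficients of $K_X$ and $K_X^2$ are therefore
\[
\frac12-\E\mathsf u\qquad\text{and}\qquad-\frac1{12}+\frac{\E\mathsf u-\E\mathsf u^2}2+\frac1{24}\sum_ip_i^2,
\]
in agreement with \cite[Proposition~A.4]{LS}.

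\subsection{The third Chern character operator}
We first evaluate one coefficient to all orders. For $\lambda=(-1,-1,2)$, the loops that contribute are the rotations of $(0,1,2)$, $(0,1,2,1)$, and $(0,1,0,1)$. The coefficient of $a_{-1}^2a_2$ in $\sum_wW(w)$ is
\[
\DD_z[0,t_1,2t_1]+t_2\DD_z[0,t_1,t_1+t_2,2t_1]+\frac{t_2}2\DD_z[0,t_2,t_1,t_1+t_2].
\]
This equals $\frac12\DD_z[0,t_1]\,\DD_z[t_1,t_2]$. Hence $g_\lambda(z)=-(e^{t_1z}-e^{t_2z})/(t_1-t_2)$, as one also finds from the two fixed points of $(\mathbb A^2)^{[2]}$.

The first operator with terms beyond $1$, $K_X$, $K_X^2$, and $e_X$ is $\fG_3$.
\begin{proposition}
The operator $\fG_3(\gamma)$ is the sum of the four families of terms given in \cite{LQW,LS} and of
\[
\sum_{n\ge1}\fa_{-n}\fa_n\Bigl(\tau_*\Bigl(\frac{(n^2-1)(7n-6)}{144}K_Xe_X\gamma-\frac{n(n-1)^2}{24}K_X^3\gamma\Bigr)\Bigr).
\]
\end{proposition}
\begin{proof}
By homogeneity, the remaining terms have $\lambda=(-n,n)$ and a symmetric cubic coefficient. Such a cubic is determined by its value modulo $t_2^2$. A loop of length $m$ contributes to $a_{-n}a_n$ only through forests with $m-2$ edges, so $m\le3$. Two consecutive rises have disjoint intervals. This leaves the rotations of $(0,n)$ and of $(0,n,j)$, $0<j<n$. Thus
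\[
g_{(-n,n)}(z)\equiv\frac{t_1}{1-e^{t_1z}}\Bigl(\DD_z[0,nt_1]+t_2\sum_{j=1}^{n-1}\DD_z[0,jt_1,nt_1]\Bigr)\pmod{t_2^2}.
\]
The coefficient of $z^3$ is
\[
-\frac{n(n-1)^2}{24}\,t_1^3-\frac{(n-1)(11n^2-19n+6)}{144}\,t_1^2t_2.
\]
Now use $K_X^3\equiv t_1^3+3t_1^2t_2$ and $K_Xe_X\equiv t_1^2t_2$.
\end{proof}

\subsection{The Yangian currents}
The affine Yangian action of \cite[Theorem~5.1]{LS} is generated by
\[
E_k(\gamma)=\fa_{-1}^{(k)}(\gamma),\qquad F_k(\gamma)=(-1)^{k+1}\fa_1^{(k)}(\gamma),\qquad
\mathcal C_k(\gamma)=[E_k(\gamma),\fa_1(1_X)].
\]
For the equivariant action see \cite{SV,MMSV}. Theorem~\ref{thm:main} expresses all these generators in Nakajima operators, with no vanishing assumed for the deformation parameters.

\begin{corollary}
In both settings \textup{(a)} and \textup{(b)}, with $g=g(z)$ given by \eqref{eq:intro},
\begin{gather*}
\sum_k\frac{z^k}{k!}E_k(\gamma)=-\No\Bigl(\frac{\partial g}{\partial a_1};\gamma\Bigr),\qquad
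\sum_k\frac{z^k}{k!}F_k(\gamma)=\No\Bigl(\frac{\partial g}{\partial a_{-1}};\gamma\Bigr),\\
\sum_k\frac{z^k}{k!}\mathcal C_k(\gamma)=-\No\Bigl(\frac{\partial^2g}{\partial a_{-1}\partial a_1};\gamma\Bigr).
\end{gather*}
\end{corollary}
\begin{proof}
Equation \eqref{eq:Ga} and its adjoint give $E_k(\gamma)=k!\,[\fG_k(\gamma),\fa_{-1}(1_X)]$ and $F_k(\gamma)=k!\,[\fG_k(\gamma),\fa_1(1_X)]$. Apply \eqref{eq:derivative}.
\end{proof}

\appendix
\section{Proof of the two matrix integrals}\label{app}
\subsection{Proof of Proposition~\ref{prop:moments}}
Let $\xi_0,\dots,\xi_N$ be the rows of $\Xi$, and put $C_h=1_k-\sum_{a<h}\xi_a^*\xi_a$. Condition on the first $h$ rows of the unitary matrix. The next row is a uniform unit vector in their orthogonal complement, and $C_h$ is the $k\times k$ corner of the projection onto that complement. So $\xi_h$ has the conditional law of $\eta C_h^{1/2}$, where $\eta$ consists of the first $k$ coordinates of a uniform unit vector in $\C^{L-h}$.

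If $C_h$ is invertible, put
\[
\psi_h=\xi_hC_h^{-1}=\eta C_h^{-1/2},\qquad D_h=1-\psi_h\xi_h^*=1-\eta\eta^*.
\]
Then $\det C_{h+1}=D_h\det C_h$. For $h<N$ we have $L-h>k$, so $D_h>0$ almost surely. By induction, $C_0,\dots,C_N$ are invertible. If $L=N+k$, then $D_N=0$. Since $0<C_h\le1$, we also have $|\psi_h|\le1/\det C_h=(D_0\cdots D_{h-1})^{-1}$.

Consider the matrix $M=(\psi_a\xi_b^*)_{a,b}$, and let $M_-$ be its strictly lower triangular part. Row $a$ of $(1+M_-)\Xi$ is $\xi_a+\psi_a(1-C_a)=\psi_a$. Therefore
\[
(1+M_-)(1-\Xi\Xi^*)=1+M_--M.
\]
The right side is upper triangular with diagonal $D$. After multiplication on the right by $(1+M_-)^*$ it becomes Hermitian, hence equal to $D$. This gives the factorization, with
\[
(A^{-1})^*=1+M_-,\qquad DA=1+M_--M.
\]
It is unique because $D_0,\dots,D_{N-1}\ne0$. The off-diagonal entries of $M$ are thus the numbers in the statement. The bound on them follows from that on $\psi_a$. The bound on $A$ follows from $D_a|A_{ab}|^2\le(A^*DA)_{bb}\le1$.

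For columns $x_j$ and rows $y_j$ in $\C^k$,
\[
\E\Bigl[(1-\eta\eta^*)^U\prod_{j=1}^m(\eta x_j)\prod_{j=1}^{m'}(y_j\eta^*)\Bigr]
=\delta_{mm'}\frac{(L-h-k)_U}{(L-h)_{U+m}}\sum_{\omega\in\mathfrak S_m}\prod_jy_jx_{\omega(j)}.
\]
Indeed, write the unit vector as a standard complex Gaussian vector divided by its norm, which is independent of its direction. The first $k$ coordinates give the sum over $\omega$, the other coordinates give the numerator, and the norm gives the denominator.

The right side does not change under $x_j\mapsto C_h^{-1/2}x_j$, $y_j\mapsto y_jC_h^{1/2}$. So the same formula gives the conditional moments of $(D_h,\psi_h,\xi_h^*)$, and they do not depend on the earlier rows. Now expand each $M_{a_jb_j}=\sum_{i_j=1}^k\psi_{a_j,i_j}\overline{\xi_{b_j,i_j}}$, and integrate over the rows $N,N-1,\dots,0$ in turn. The hypothesis on $U_h$ keeps each integrand bounded. The pairings at all heights together form a permutation $\omega$ with $a_{\omega(j)}=b_j$, and they impose $i_{\omega(j)}=i_j$. Summing over the $i_j$ gives $k^{\#\mathrm{cycles}(\omega)}$. \qed

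\subsection{Proof of Proposition~\ref{prop:orthogonal}}
We use two facts from \cite[Section~VI.10]{Mac}. The polynomials $P_\mu(\zeta_1,\dots,\zeta_N)$ are triangular in the monomial basis, and they are orthogonal for the scalar product $\langle\ ,\ \rangle'$ with weight $\prod_{i<j}|\zeta_i-\zeta_j|^{2\theta}$ on the unit torus. Their norms are
\begin{equation}\label{eq:norm}
\frac{\langle P_\mu,P_\mu\rangle'}{\langle1,1\rangle'}=\mathsf n_\mu\prod_{(h,d)\in\mu}\frac{\theta(N-h)+d}{\theta(N-h-1)+d+1}.
\end{equation}
Write an $N\times(N+1)$ matrix as $Y=(\phi,Z)$, with first column $\phi$. Let $GL_N$ act by $g*Y=(g\phi,gZg^{-1})$, and put
\[
\Psi(Y)=\det(\phi,Z\phi,\dots,Z^{N-1}\phi)^{\theta-1},\qquad \rho'=(\theta-1)(N-1,\dots,1,0).
\]
For $Y=R$ the matrix in this determinant is triangular, with diagonal entries $R_{00}\cdots R_{hh}$. So $\Psi(R)=R^\rho$.

\smallskip\noindent\emph{(1) Passage to a bi-invariant matrix.}
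Let $Y=QR$, with $Q\in U(N)$ Haar distributed and independent of $R$. A left invariant law is determined by the law of $Y^*Y$. Hence $Y$ is invariant under $U(N)\times U(N+1)$. We claim that
\begin{equation}\label{eq:Householder}
\E f(Y)=\E f(R)\qquad\text{if }f\text{ is continuous and }f(g*Y)=f(Y)\text{ for }g\in U(N).
\end{equation}
Triangularize $Y$ column by column: put $Y_0=Y$ and $Y_{j+1}=g_jY_j$. Here $g_j\in1_j\oplus U(N-j)$ is a measurable function of column $j$ of $Y_j$, chosen to clear that column below the diagonal and to make its diagonal entry positive. Then $Y_N=R$. The matrices $g_0,\dots,g_j$ depend only on columns $0,\dots,j$ of $Y$. Given these columns, the law of $Y$ is invariant under right multiplication by $1_{j+1}\oplus U(N-j)$. This group contains $1\oplus g_j^{-1}$. So $g_j*Y_j=Y_{j+1}(1\oplus g_j^{-1})$ has the same law as $Y_{j+1}$, and \eqref{eq:Householder} follows.

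\smallskip\noindent\emph{(2) Invariant scalar products.}
For $N'\ge N$, the polynomials on $N\times N'$ matrices decompose under $GL_N\times GL_{N'}$ into pairwise non-isomorphic irreducible modules $\mathcal M^{N'}_\nu$, indexed by the partitions $\nu$ with at most $N$ parts. A polynomial $f$ lies in $\mathcal M^{N'}_\nu$ exactly when all the functions $g\mapsto f(gY)$ are matrix coefficients of the irreducible $GL_N$-module $V_\nu$. One such polynomial is $\Delta_\nu=\prod_j\Delta_j^{\nu_j-\nu_{j+1}}$, where $\Delta_j$ is the leading minor of size $j$. It satisfies $\Delta_\nu(QR)=\Delta_\nu(Q)R^\nu$.

Let $Y=QR$ be any bi-invariant random matrix of rank $N$ with finite moments. By Schur's lemma, the modules $\mathcal M^{N'}_\nu$ are mutually orthogonal for its law, and
\begin{equation}\label{eq:Schur}
\E|f(Y)|^2=\|f\|^2\,\E[R^{2\nu}]\qquad(f\in\mathcal M^{N'}_\nu),
\end{equation}
where $\|f\|$ does not depend on the law. For a Haar unitary matrix, $R=1$. For a standard Gaussian matrix, the $R_{hh}^2$ are independent gamma variables of shapes $N-h$. In that case $\E[R^{2\nu}]$ equals $[\nu]:=\prod_{h<N}(N-h)_{\nu_{h+1}}$.

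\smallskip\noindent\emph{(3) The polynomials $\Psi P_\mu$.}
This step is the construction of \cite{EK}, in the Jack case. Let $\mathcal S$ be the space of polynomials with $f(g*Y)=\det(g)^{\theta-1}f(Y)$. If $\phi$ is cyclic for $Z$, the basis $\phi,Z\phi,\dots$ puts $Z$ in companion form. So $\mathcal S$ consists of the products of $\Psi$ with symmetric polynomials in the eigenvalues of $Z$.

The space $\mathcal S$ is the direct sum of its intersections $\mathcal S_\kappa$ with $\C[\phi]\otimes\mathcal M^N_\kappa$. The dimension of $\mathcal S_\kappa$ is the multiplicity of $V_\kappa\otimes\det^{\theta-1}$ in $V_\kappa\otimes\operatorname{Sym}(\C^N)$. By Pieri's rule it is $1$ if $\kappa=\mu+\rho'$ for a partition $\mu$, and $0$ otherwise. Let $\Psi A_\mu$ span $\mathcal S_{\mu+\rho'}$. The $A_\mu$ form a homogeneous basis of the symmetric polynomials.

Put $\phi=(1,\dots,1)^{\mathsf T}$ and $Z=\diag(\zeta)$. Then $\Psi$ is the power $\theta-1$ of the Vandermonde determinant, and all monomials of $\Psi A_\mu$ are weights of $V_{\mu+\rho'}$. So all monomials of $A_\mu$ are at most $\zeta^\mu$ in lexicographic order.

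Next let $Z$ be Haar unitary, and let $\phi$ be Gaussian and independent of $Z$. The mean of $|\Psi|^2$ over $\phi$ is a constant times $\prod_{i<j}|\zeta_i-\zeta_j|^{2\theta-2}$. By Weyl's integration formula,
\begin{equation}\label{eq:Weyl}
\E\bigl[|\Psi|^2A(Z)\overline{A'(Z)}\bigr]=\mathrm{const}\cdot\langle A,A'\rangle'
\end{equation}
for symmetric polynomials $A,A'$. By (2), the $A_\mu$ are orthogonal for $\langle\ ,\ \rangle'$. They are also triangular, so $A_\mu$ is proportional to $P_\mu$. Finally, $f(g\phi,gZ)=\det(g)^{\theta-1}f(\phi,Zg)$ for $f\in\mathcal S$. We conclude that
\[
\Psi P_\mu\in\C[\phi]\otimes\mathcal M^N_{\mu+\rho'}\qquad\text{and}\qquad\Psi P_\mu\in\mathcal M^{N+1}_{\mu+\rho}.
\]

\smallskip\noindent\emph{(4) The constant.}
By \eqref{eq:Householder} and (2), the left side of the proposition equals
\[
\delta_{\mu\nu}\,\|\Psi P_\mu\|^2\,\E[R^{2(\mu+\rho)}].
\]
Taking $\mu=\nu=\varnothing$ shows that $\|\Psi\|=1$. To find the other norms, compute the Gaussian mean of $|\Psi P_\mu|^2$ in two ways. Formula \eqref{eq:Schur} with $N'=N+1$ gives $[\mu+\rho]\,\|\Psi P_\mu\|^2$. Formula \eqref{eq:Schur} with $N'=N$ and $\phi$ fixed, followed by \eqref{eq:Weyl}, gives $\mathrm{const}\cdot[\mu+\rho']\langle P_\mu,P_\mu\rangle'$. Now
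\[
\frac{[\mu+\rho]}{[\rho]}=\prod_{(h,d)\in\mu}\bigl(\theta(N-h)+d\bigr),\qquad
\frac{[\mu+\rho']}{[\rho']}=\prod_{(h,d)\in\mu}\bigl(\theta(N-h-1)+d+1\bigr).
\]
Dividing by the case $\mu=\varnothing$ and using \eqref{eq:norm}, we obtain $\|\Psi P_\mu\|^2=\mathsf n_\mu$. \qed

\end{document}
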